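\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=2.5cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\D}{\mathbb D}
\newcommand{\dV}{\,dV}
\newcommand{\qform}{\mathfrak q}

\title[Harmonic-mean inequalities by transplantation into a cap]
{Sharp harmonic-mean inequalities by conformal transplantation into a spherical cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35P15; Secondary 58J50, 81Q10}
\keywords{Neumann eigenvalues, Conformal transplantation, Isoperimetric inequalities, Aharonov--Bohm potentials}

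\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Yang: among smooth simply
connected domains of $\Sph$ with given area, geodesic disks uniquely maximize
the harmonic mean of the first two positive Neumann eigenvalues. As in
Szeg\H{o}'s argument, the trial functions are transplanted eigenfunctions of the
model, but we map the domain \emph{into} the cap instead of onto it. The map is
scaled so that it preserves the area enclosed by the circle on which the radial
profile peaks. The energy comparison then follows from an inclusion, and the mass
comparison from a pointwise inequality. The same lemma proves the Aharonov--Bohm
version of the theorem. Both equality cases are included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By transplanting the eigenfunctions of a disk with a conformal map,
Szeg\H{o} \cite{Szego} showed that the disk minimizes
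$1/\mu_2+1/\mu_3$ among simply connected plane domains of given area. Here
$\mu_2$ and $\mu_3$ are the first two positive Neumann eigenvalues. Bandle
\cite{Bandle72,Bandle80} carried the method to curved surfaces. On the unit
sphere her argument covers areas up to $2\pi$, and Langford--Laugesen \cite{LL}
extended it to $16/17$ of the total area. The obstacle is that the radial profile
of the eigenfunction of a large cap is not monotone. Provenzano--Savo \cite{PS}
removed the area restriction for $\mu_2$ by giving up transplantation in favor of
trial functions optimized on the domain itself. Building on their work and on
Michetti--Provenzano--Savo \cite{MPS}, Chen--Yang \cite{CY} obtained the
reciprocal inequality for all areas, together with a magnetic analogue.

The aim of this note is to show that Szeg\H{o}'s method already gives these
results, once a dilation is inserted in the conformal map.

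We write $0=\mu_1(\Omega)<\mu_2(\Omega)\leq\cdots$ for the Neumann eigenvalues
of $\Omega$. Given an interior point $p$ and $0<\nu\leq1/2$, let $A=A_p^{(\nu)}$
be a smooth closed real one-form on $\Omega\setminus\{p\}$ with integral
$2\pi\nu$ around $p$. The Aharonov--Bohm eigenvalues
$0<\lambda_1(\Omega,A)\leq\lambda_2(\Omega,A)\leq\cdots$ are those of the form
\[
 \qform_A[u]=\int_\Omega|du-\ii uA|^2\dV,
\]
defined on all $u\in L^2(\Omega;\mathbb C)$ for which $du-\ii uA$, computed
weakly away from $p$, is square integrable. Following \cite{CY}, we put
\[
 H_{2,3}(\Omega)=\frac2{\mu_2(\Omega)^{-1}+\mu_3(\Omega)^{-1}},
 \qquad
 H_{1,2}(\Omega,A)=\frac2{\lambda_1(\Omega,A)^{-1}+\lambda_2(\Omega,A)^{-1}}.
\]

\subsection{Main results}

The two statements below are Theorems~1.1 and~1.2 of \cite{CY}. Our contribution
is their proof.

\begin{theorem}\label{thm:A}
Every smooth simply connected proper domain $\Omega\subset\Sph$ satisfies
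\[
 H_{2,3}(\Omega)\leq H_{2,3}(\Omega^\star)=\mu_2(\Omega^\star),
\]
where $\Omega^\star\subset\Sph$ is a geodesic disk of the same area. The
inequality is strict unless $\Omega$ is a geodesic disk, in which case it is an
equality.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $\Omega$ is a compact simply connected surface with nonempty smooth
boundary, Gaussian curvature at most $K>0$, and area less than $4\pi/K$. Denote by
$\Omega^\star$ a geodesic disk of the same area in the sphere of curvature $K$,
and by $p^\star$ its center. For every interior point $p$ and every
$0<\nu\leq1/2$,
\[
 H_{1,2}(\Omega,A_p^{(\nu)})\leq H_{1,2}(\Omega^\star,A_{p^\star}^{(\nu)}),
\]
with equality precisely when some isometry from $\Omega$ onto $\Omega^\star$
sends $p$ to $p^\star$.
\end{theorem}

The further results of \cite{CY}, on area at least $4\pi/K$, closed surfaces and
annuli, are not treated here.

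\subsection{Method and relation to previous work}

In a stereographic coordinate the model cap is a disk $\{|w|<R\}$, and its
eigenfunction is $U=v(|w|)\,w/|w|$. The profile $v$ rises to a maximum at some
radius $b\leq R$ and falls afterwards. If $f$ maps $\Omega$ conformally onto the
unit disk, the classical trial function is $U(Rf)$. We use instead
\[
 U(cf),\qquad\text{with $c$ chosen so that}\quad
 \bigl|\{c|f|<b\}\bigr|=\bigl|\{|w|<b\}\bigr|.
\]
The isoperimetric inequality gives $c\leq R$, so the energy of $U(cf)$ is at most
that of $U$. It also shows that $c|f|$ always lies between $b$ and the radius of
the cap whose area is enclosed by the corresponding level line of $|f|$. Moving
toward $b$ increases $v$ from either side, so the mass of $U(cf)$ is at least
that of $U$. This is Lemma~\ref{lem:transplant}, the only new step.

The proof in \cite{CY} rests on the following results of \cite{PS,MPS}. For each
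pole one solves a singular Sturm--Liouville problem whose coefficient is built
from the Green function of $\Omega$. A Feynman--Hellmann argument shows that its
lowest eigenvalue is monotone in the coefficient. For Theorem~\ref{thm:A}, a fixed
point argument is then applied to the family of minimizers, which changes with the
pole. Hu--Liu--Wu--Zou \cite{HLWZ} start from these results and reach Lipschitz
surfaces by approximation. For a related two-pole problem, Liu--Long--Zou
\cite{LLZ} compare optimized profiles through a positive kernel. Their comparison
exploits the same contraction of conformal distances as ours. In the present proof
no auxiliary eigenvalue problem is posed on $\Omega$. The profile is fixed, and
only the number $c$ varies with the pole.

The other ingredients are known, and we include their short proofs. The area
comparison goes back to Bandle \cite{Bandle72,Bandle80}. The nonmonotone profiles
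of large caps were studied by Langford--Laugesen \cite{LL,LLRobin}. The centering
argument is that of Szeg\H{o} \cite{Szego} and Hersch \cite{Hersch70}, who also
used conformal dilations of the sphere, and the reciprocal principle is due to
Hersch \cite{Hersch61}. The two angular modes used for Theorem~\ref{thm:B}, and
the ordering of the magnetic spectrum of a cap, come from \cite{CY}. Besides
textbook spectral theory, uniformization and Brouwer's theorem, we quote only the
isoperimetric inequality \eqref{eq:iso}.

Section~\ref{sec:prelim} contains the preliminaries and the transplantation
lemma. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Sections~\ref{sec:ordinary} and~\ref{sec:magnetic}. Appendix~\ref{sec:appendix}
identifies the lowest eigenvalues of a cap.

\section{Spectral preliminaries and conformal transplantation}\label{sec:prelim}

In this section $\Omega$ is a compact simply connected surface with nonempty
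smooth boundary, curvature at most one and area less than $4\pi$. The closure of a
domain as in Theorem~\ref{thm:A} is an example. By a \emph{conformal coordinate}
we mean a conformal diffeomorphism $f$ from the interior of $\Omega$ onto the unit
disk $\D$.

\subsection{Radial profiles on a spherical cap}

Under stereographic projection the metric of $\Sph$ becomes
$4(1+|w|^2)^{-2}|dw|^2$. The set $B_r=\{|w|<r\}$ is a cap of area
$4\pi r^2/(1+r^2)$. We fix $R$ by $|B_R|=|\Omega|$. For $s\geq0$ and $0<c\leq R$,
set
\[
 Q_s[v;c]=2\pi\int_0^c\Bigl(v'^2+\frac{s^2}{r^2}v^2\Bigr)r\,dr.
\]
The \emph{radial problem of order $s$} is the eigenvalue problem for the quotient
$Q_s[v;R]\big/\int_{B_R}v(|w|)^2\dV$ on functions of finite energy.

For $s>0$, denote its lowest eigenvalue by $\eta_s>0$. By Sturm--Liouville theory
the minimizers are the multiples of a single function $v=v_s$, which is positive
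on $(0,R]$, equals $r^s$ times a smooth function of $r^2$, and satisfies
\begin{equation}\label{eq:ode}
 r(rv')'=\Bigl[s^2-\eta_s\Bigl(\frac{2r}{1+r^2}\Bigr)^2\Bigr]v,
 \qquad v'(R)=0.
\end{equation}

\begin{lemma}\label{lem:profile}
For each $s>0$ there is $b\in(0,R]$ such that $v_s$ increases strictly on $[0,b]$
and decreases strictly on $[b,R]$.
\end{lemma}

\begin{proof}
The function $y=rv_s'$ vanishes at $0$ and at $R$, and $y'$ has the sign of the
bracket in \eqref{eq:ode}. The bracket is positive near $0$, so $y'$ must be
negative somewhere. Since $2r/(1+r^2)$ increases for $r<1$ and decreases for
$r>1$, there are $0<r_1<r_2\leq R$ such that $y'>0$ on $(0,r_1)$, $y'<0$ on
$(r_1,r_2)$, and $y'>0$ on the possibly empty interval $(r_2,R)$. Hence $y>0$ on
$(0,r_1]$, $y<0$ on $[r_2,R)$, and $y$ has exactly one zero $b$ in $(r_1,r_2]$.
\end{proof}

The next statement follows by separation of variables; see
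Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:cap}
We have $\mu_2(B_R)=\mu_3(B_R)=\eta_1$. If $0<\nu\leq1/2$ and $\theta=\arg w$,
then $\lambda_1(B_R,\nu\,d\theta)=\eta_\nu$ and
$\lambda_2(B_R,\nu\,d\theta)=\eta_{1-\nu}$.
\end{proposition}

\subsection{Area comparison}

A Riemannian disk with curvature at most one, area $a$ and boundary length $L$
satisfies
\begin{equation}\label{eq:iso}
 L^2\geq a(4\pi-a).
\end{equation}
On $\Sph$ this is the classical isoperimetric inequality. The general case is due
to Bol \cite{Bol}; see also \cite{Bandle80,CF}.

Given a conformal coordinate $f$, let $a(r)$ be the area of $\{|f|<r\}$, and
define $\sigma(r)$ by $|B_{\sigma(r)}|=a(r)$. Thus $\sigma^2=a/(4\pi-a)$, and
$\sigma$ is an increasing homeomorphism of $[0,1]$ onto $[0,R]$.

\begin{lemma}\label{lem:area}
The ratio $\sigma(r)/r$ is nondecreasing on $(0,1]$. If it is constant, then $Rf$
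is an isometry from the interior of $\Omega$ onto $B_R$.
\end{lemma}

\begin{proof}
Write the metric as $\rho^2|dz|^2$, where $z=f=r\e^{\ii\theta}$. For $0<r<1$, the
Cauchy--Schwarz inequality and \eqref{eq:iso} give
\[
 2\pi ra'=2\pi\int_0^{2\pi}(r\rho)^2\,d\theta
 \geq\Bigl(\int_0^{2\pi}r\rho\,d\theta\Bigr)^2\geq a(4\pi-a).
\]
Therefore $r\sigma'/\sigma=2\pi ra'/\bigl(a(4\pi-a)\bigr)\geq1$, which is the
first assertion. If $\sigma(r)/r$ is constant, then $\sigma(r)=Rr$ and the
Cauchy--Schwarz inequality is an equality for every $r$. So $\rho$ is radial, and
differentiating $a(r)=|B_{Rr}|$ yields $\rho=2R/(1+R^2r^2)$. This says that $Rf$
is an isometry.
\end{proof}

\subsection{Transplantation into the cap}

\begin{lemma}\label{lem:transplant}
Let $s>0$, let $v=v_s$ have its maximum at $b$, and let $f$ be a conformal
coordinate. Define $r_0\in(0,1]$ and $c$ by
\begin{equation}\label{eq:c}
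 \bigl|\{|f|<r_0\}\bigr|=|B_b|,\qquad c=b/r_0.
\end{equation}
Then $b\leq c\leq R$ and
\begin{equation}\label{eq:key}
 Q_s[v;c]\leq\eta_s\int_\Omega v(c|f|)^2\dV.
\end{equation}
Equality in \eqref{eq:key} forces $Rf$ to be an isometry from the interior of
$\Omega$ onto $B_R$.
\end{lemma}

\begin{proof}
We have $\sigma(r_0)=b$, so Lemma~\ref{lem:area} gives
$b\leq c=\sigma(r_0)/r_0\leq\sigma(1)=R$, and also
\begin{equation}\label{eq:between}
 \sigma(r)\leq cr\leq b\quad\text{for }r\leq r_0,
 \qquad\qquad
 b\leq cr\leq\sigma(r)\quad\text{for }r\geq r_0.
\end{equation}
In both cases $v(\sigma(r))\leq v(cr)$, by Lemma~\ref{lem:profile}. By the
definition of $\sigma$, the function $\sigma(|f|)$ on $\Omega$ is equimeasurable
with $|w|$ on $B_R$. Consequently
\[
 Q_s[v;c]\leq Q_s[v;R]=\eta_s\int_{B_R}v(|w|)^2\dV
 =\eta_s\int_\Omega v\bigl(\sigma(|f|)\bigr)^2\dV
 \leq\eta_s\int_\Omega v(c|f|)^2\dV.
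\]
If equality holds, then $v(\sigma(r))=v(cr)$ for all $r$. Since $v$ is strictly
monotone on each side of $b$, \eqref{eq:between} implies $\sigma(r)=cr$, and the
second part of Lemma~\ref{lem:area} applies.
\end{proof}

\subsection{The reciprocal variational principle}

\begin{lemma}\label{lem:trace}
Let $\qform$ be a closed form on a Hilbert space, with discrete spectrum
$0<\Lambda_1\leq\Lambda_2\leq\cdots$. If $\phi_1,\phi_2$ are nonzero and
$\qform$-orthogonal, then
\[
 \frac1{\Lambda_1}+\frac1{\Lambda_2}\geq
 \frac{\|\phi_1\|^2}{\qform[\phi_1]}+\frac{\|\phi_2\|^2}{\qform[\phi_2]}.
\]
\end{lemma}

\begin{proof}
Give the span of $\phi_1,\phi_2$ the inner product $\qform$. The right-hand side
is the trace of the form $\|\cdot\|^2$ on this space. Its eigenvalues
$m_1\geq m_2$ satisfy $m_j\leq1/\Lambda_j$ by the min--max principle.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:ordinary}

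Take $s=1$ and $v=v_1$, and put $U(w)=v(|w|)\,w/|w|$, with $U(0)=0$. This function
is smooth on $\overline{B_R}$.

\subsection{Centering}

\begin{lemma}\label{lem:center}
There is a conformal coordinate $f$ such that $\int_\Omega U(cf)\dV=0$, where $c$
is given by \eqref{eq:c}.
\end{lemma}

\begin{proof}
Identify the interior of $\Omega$ conformally with $\D$. For $p\in\D$, let
$c(p)\in[b,R]$ be the number \eqref{eq:c} for the coordinate
$f_p(z)=(z-p)/(1-\bar pz)$, and set
\[
 W(p)=\int_\Omega U\bigl(c(p)f_p\bigr)\dV.
\]
The area of $\{|f_p|<r\}$ is continuous in $(p,r)$, because circles have zero
area, and it is strictly increasing in $r$. Hence $c$ is continuous, and so is $W$
by dominated convergence.

Suppose that $p_j\to q\in\partial\D$. Along a subsequence,
$c(p_j)\to c_\infty\in[b,R]$. Since $f_{p_j}\to-q$ pointwise in $\D$, dominated
convergence gives
\[
 \bar p_jW(p_j)\longrightarrow-v(c_\infty)\,|\Omega|<0
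\]
along that subsequence. It follows that $\operatorname{Re}\bigl(\bar pW(p)\bigr)<0$
whenever $|p|$ is close enough to $1$. Thus $W$ points inward along a circle
$|p|=1-\varepsilon$, and it has a zero by Brouwer's theorem.
\end{proof}

\subsection{The trial pair}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
With $f$ and $c$ as in Lemma~\ref{lem:center}, write $U(cf)=P_1+\ii P_2$. The real
functions $P_1,P_2$ are bounded and have mean zero, and $P_1^2+P_2^2=v(c|f|)^2$.
They are the pullbacks of $v\cos\theta$ and $v\sin\theta$ under the conformal map
$cf$ onto $B_c$. Since the Dirichlet integral is conformally invariant,
\[
 \int_\Omega\langle dP_j,dP_k\rangle\dV=\tfrac12Q_1[v;c]\,\delta_{jk}.
\]
In particular $P_1,P_2\in H^1(\Omega)$. Apply Lemma~\ref{lem:trace} to the
Dirichlet form on functions of mean zero, and then use
Lemma~\ref{lem:transplant}:
\[
 \frac1{\mu_2(\Omega)}+\frac1{\mu_3(\Omega)}
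 \geq\frac{2}{Q_1[v;c]}\int_\Omega v(c|f|)^2\dV\geq\frac2{\eta_1}.
\]
By Proposition~\ref{prop:cap},
$\eta_1=\mu_2(\Omega^\star)=H_{2,3}(\Omega^\star)$, so the inequality is proved.

Geodesic disks clearly give equality. Conversely, equality in the theorem implies
equality in \eqref{eq:key}, so $\Omega$ is isometric to $B_R$. An isometry between
connected open subsets of $\Sph$ extends to an isometry of $\Sph$. Hence $\Omega$
is a geodesic disk.
\end{proof}

\begin{remark}
Apart from the last two sentences, the proof applies to every surface considered in
Section~\ref{sec:prelim}. Moreover, \eqref{eq:iso} is applied only to relatively
compact subdomains, and the boundary enters only through the min--max principle. After
scaling, the argument therefore also proves the Lipschitz extension
\cite[Theorem~1.1]{HLWZ}, with its equality case, and no approximation is needed.
\end{remark}

\section{The Aharonov--Bohm inequality}\label{sec:magnetic}

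Here the pole determines the conformal coordinate, and there is nothing to center.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Multiplying the metric by $K$, we may assume that $K=1$. Choose an
orientation-preserving conformal coordinate $f=r\e^{\ii\theta}$ with $f(p)=0$. The
forms $A_p^{(\nu)}$ and $\nu\,d\theta$ are closed and have the same period, so they
differ by an exact form $dh$ on $\Omega\setminus\{p\}$. Multiplication by
$\e^{\ii h}$ makes the two eigenvalue problems unitarily equivalent. We may thus
take $A=\nu\,d\theta$, and conformal invariance gives
\[
 \qform_A[u]=\int_0^1\!\!\int_0^{2\pi}
 \Bigl(|\partial_ru|^2+\frac1{r^2}|\partial_\theta u-\ii\nu u|^2\Bigr)
 r\,d\theta\,dr.
\]
For $n=0,1$, put $s_n=|n-\nu|$, let $c_n$ be the number \eqref{eq:c} for $s=s_n$,
and define
\[
 \phi_n=v_{s_n}(c_nr)\,\e^{\ii n\theta}.
\]
Integration in $\theta$ shows that $\phi_0$ and $\phi_1$ are
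$\qform_A$-orthogonal. By Lemma~\ref{lem:transplant},
\[
 \qform_A[\phi_n]=Q_{s_n}[v_{s_n};c_n]\leq\eta_{s_n}\int_\Omega|\phi_n|^2\dV.
\]
Lemma~\ref{lem:trace} and Proposition~\ref{prop:cap} now yield
\[
 \frac1{\lambda_1(\Omega,A)}+\frac1{\lambda_2(\Omega,A)}
 \geq\frac1{\eta_\nu}+\frac1{\eta_{1-\nu}}
 =\frac2{H_{1,2}(\Omega^\star,A_{p^\star}^{(\nu)})}.
\]
If equality holds, it holds in \eqref{eq:key}. Then $Rf$ is an isometry of the
interiors that sends $p$ to the center of $B_R$, and it extends to the boundary by
completion. The converse follows from the gauge invariance used above.
\end{proof}

\appendix
\section{The lowest eigenvalues of a spherical cap}\label{sec:appendix}

The argument below is the familiar one of differentiating a radial eigenfunction;
compare \cite{AB} and, for the magnetic case, \cite[Theorem~1.3]{CY}.

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
Let $0\leq\nu\leq1/2$, where $\nu=0$ is the ordinary Neumann problem. Expanding in
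the modes $\e^{\ii n\theta}$ shows that the spectrum of $(B_R,\nu\,d\theta)$,
with multiplicities, is the union over $n\in\mathbb Z$ of the spectra of the radial
problems of order $|n-\nu|$. The lowest eigenvalue of order $0$ is $\eta_0=0$, and
$\eta_s$ increases with $s$ because $Q_s$ does.

We claim that in every order $s\geq0$ the second eigenvalue exceeds $\eta_1$.
Since $Q_s\geq Q_0$, the min--max principle reduces this to $s=0$. Let $h$ be a
radial Neumann eigenfunction of $B_R$ with eigenvalue $\tau>0$. As a function of
the geodesic radius $t=2\arctan r\in[0,T]$, it solves $h''+\cot t\,h'+\tau h=0$.
Its derivative $k=h'\not\equiv0$ therefore satisfies
\[
 -(\sin t\,k')'+\frac{k}{\sin t}=\tau\sin t\,k,\qquad k(0)=k(T)=0.
\]
Multiplying by $k$ and integrating, we obtain
\[
 Q_1[k;R]=2\pi\int_0^T\Bigl(k'^2+\frac{k^2}{\sin^2t}\Bigr)\sin t\,dt
 =\tau\int_{B_R}k^2\dV.
\]
Since $k$ vanishes on the boundary and $v_1$ does not, $k$ is not a minimizer of
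order $1$. Hence $\tau>\eta_1$, as claimed.

For $\nu=0$, the three lowest eigenvalues are thus $0,\eta_1,\eta_1$, from the
modes $n=0,\pm1$. For $0<\nu\leq1/2$, the modes $n=0,1$ have orders
$\nu\leq1-\nu<1$, and all other modes have order greater than $1$. The two lowest
eigenvalues are therefore $\eta_\nu$ and $\eta_{1-\nu}$.
\end{proof}

\end{document}
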